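\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Positivity of almost all Chern numbers]{Positivity of almost all Chern numbers of Hilbert schemes of K3 surfaces and generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

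\begin{abstract}
  It is conjectured that every monomial Chern number of a compact hyper-K\"ahler manifold is positive.  This is open even for Hilbert schemes of points on a K3 surface and for generalized Kummer varieties.  For these two series we prove that the proportion of positive Chern numbers tends to one as the dimension grows.  We also prove that, in every dimension, a Chern number is positive if at most one of its factors differs from $c_2$ and $c_4$.  The proof expresses a Chern number as a positive combination of signed counts of colored binary trees, and controls the signs with a local lemma for random permutations.
\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}

Let $X$ be a compact hyper-K\"ahler manifold of complex dimension $2m$.  Its odd Chern classes vanish rationally, so its monomial Chern numbers
\[
  c_{2\mu}[X] = \int_X c_{2\mu_1} c_{2\mu_2} \dotsm c_{2\mu_\ell}
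\]
are indexed by the partitions $\mu = (\mu_1 \ge \mu_2 \ge \dotsb)$ of $m$.  Apart from O'Grady's examples in dimensions 6 and 10, the known deformation types lie in the two series of Beauville \cite{Bea83}:
\begin{itemize}
  \item the Hilbert scheme $S^{[m]}$ of $m$ points on a projective K3 surface $S$;
  \item the generalized Kummer variety $K_m$, which is a fiber of the summation map on the Hilbert scheme of $m+1$ points on an abelian surface.
\end{itemize}

The Chern numbers of the first members of these series were computed by Sawon \cite{Saw99}, Ellingsrud--G\"ottsche--Lehn \cite{EGL01}, and Nieper-Wi{\ss}kirchen \cite{NW02}.  They are all positive, and Nieper-Wi{\ss}kirchen asked whether this is so for every hyper-K\"ahler manifold.  The problem is raised again by Jiang \cite{Jia20} and by Oberdieck--Song--Voisin \cite{OSV22}.  The results closest to ours are those of \cite{OSV22}, where the integral of $\ch_{2m}$ is evaluated on both series, and every monomial in the Chern \emph{characters} of $K_m$ is shown to have sign $(-1)^m$.  A formula for the Chern character numbers of $S^{[m]}$ is conjectured in \cite{Obe}.  However, the passage from Chern characters to Chern classes involves alternating signs (see \cite{Li21}), and the resulting cancellation is severe.  For example, $c_2^7$ exceeds $4 \cdot 10^{11}$ on $K_7$, whereas $c_{14} = 7680$.  The purpose of this paper is to control that cancellation.

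To state our results, put
\begin{equation} \label{eq:M}
  L = 1 + \log(m+1), \qquad M = 2304\, L,
\end{equation}
and let $X$ be deformation equivalent to $S^{[m]}$ or to $K_m$.  Our main result, Theorem~\ref{theo:main}, says that $c_{2\mu}[X] > 0$ under any one of the three conditions
\[
  \mu_2 \le 2, \qquad
  \sum_{i \ge 2} \mu_i(\mu_i-1) \le \frac{m}{M}, \qquad
  \mu_2 \le \frac{m-\mu_1}{3 \cdot 10^6\, M}.
\]
A typical partition of a large integer $m$ has largest part of order $\sqrt{m} \log m$, and so satisfies the third condition.  We deduce in Corollary~\ref{cor:almost-all} that, for some absolute constant $c>0$ and all large $m$,
\[
  \frac{\#\{\mu \vdash m \mid c_{2\mu}[X] \le 0\}}{\#\{\mu \vdash m\}}
  \le \exp\left( - \frac{c \sqrt{m}}{\log m} \right).
\]
In this sense, almost all Chern numbers of the known hyper-K\"ahler manifolds are positive.

We do not settle the positivity question in full, even for these two series.  The first condition is useful in every dimension, but the other two go beyond it only when $m$ is very large, and none of them covers a monomial such as $c_m^2$ for even $m \ge 6$.

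The proof has two steps.  First, we identify the genera of the two series with genus zero and genus one twisted Gromov--Witten invariants of $\PP^1$, using theorems of Okounkov--Pandharipande \cite{OP06} and Coates--Givental \cite{CG07}.  (For tautological classes, the relation between Hilbert schemes and the Gromov--Witten theory of $\PP^1$ appears in \cite{LQW04}.)  The topological recursion relations then give differential equations with nonnegative coefficients.  Second, we solve these equations by a sum over binary trees.  The largest Chern class is absorbed exactly into the weights of the leaves.  Each of the other Chern classes becomes a color, the colors are assigned at random to the internal vertices, and a negative sign can appear only where two adjacent vertices have the same color.

The sections are arranged in the following way.  Section~\ref{sec:genera} expresses the genera of $S^{[m]}$ and $K_m$ in terms of hook lengths.  Section~\ref{sec:twisted} derives the differential equations and bounds their coefficients.  The tree expansion is given in Section~\ref{sec:trees}, and the main theorem is proved in Section~\ref{sec:positivity}.  Section~\ref{sec:further} lists some remaining questions.  Appendix~\ref{appendix} contains the probabilistic estimate, which does not involve any geometry.

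\section{Genera of Hilbert schemes} \label{sec:genera}

\subsection{Definitions}

Let $\kappa = (\kappa_1,\kappa_2,\dotsc)$ be variables, with $\kappa_k$ of weight $k$.  We write $\partial_k = \partial/\partial \kappa_k$ and $D = q\, \partial/\partial q$.  Let $\Phi$ be the complex genus with characteristic series
\[
  Q(x) = \exp \Big( \frac12 \sum_{k \ge 1} \kappa_k (-x^2)^k \Big).
\]
If $X$ is holomorphic symplectic, its Chern roots have the form $\pm x_1,\dotsc,\pm x_m$.  Put $y_i = -x_i^2$.  Then $c_{2j} = e_j(y)$, and
\[
  \Phi(X) = \int_X \exp \Big( \sum_{k \ge 1} \kappa_k p_k(y) \Big),
\]
where $e_j$ and $p_k$ are the elementary symmetric functions and the power sums.  At the point $\kappa^0$ given by $\kappa^0_k = (-1)^{k-1}/k$, the integrand is the total Chern class.  Hence
\begin{equation} \label{eq:derivatives}
  \int_X c_{2j}\, p_{k_1}(y) \dotsm p_{k_l}(y)
  = \big( \partial_{k_1} \dotsm \partial_{k_l} \Phi(X) \big)(\kappa^0)
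  \quad \text{if } j + k_1 + \dotsb + k_l = m.
\end{equation}

\subsection{The hook length series}

Write $h(\square)$ for the hook length of a box of a partition $\lambda$, and set
\[
  Z = \sum_\lambda \prod_{\square \in \lambda} \frac{q}{\epsilon^2 h(\square)^2}
  \exp \Big( \sum_{k \ge 1} \kappa_k \epsilon^{2k} h(\square)^{2k} \Big).
\]

\begin{prop} \label{prop:hooks}
  There are $F,G \in q\Q[\kappa][[q]]$ with $\log Z = \epsilon^{-2} F + G + O(\epsilon^2)$.  Moreover,
  \[
    \sum_{n \ge 0} \Phi(S^{[n]}) q^n = e^{24 G}
    \quad \text{and} \quad
    \sum_{n \ge 1} \Phi(K_{n-1}) q^n = D^4 F.
  \]
\end{prop}

\begin{proof}
  Let $\Phi_u$ be the genus with characteristic series $e^{ux}Q(x)$.  For a smooth surface $Y$, put $\cH_u(Y) = \sum_n \Phi_u(Y^{[n]}) q^n$.  By \cite[Prop.~3.1]{EGL01}, the integral of a polynomial in the Chern classes of $Y^{[n]}$ equals the integral over $Y^n$ of a universal polynomial in the classes of the diagonals and the Chern classes of the factors.  The proof uses only relations among the universal sheaves, and the proper maps from the nested Hilbert scheme $Y^{[n,n+1]}$ to $Y^{[n+1]}$ and to $Y^{[n]} \times Y$.  It therefore also applies to equivariant integrals, defined by localization, when $Y$ is a disjoint union of affine planes with generic torus weights.  The self-intersection of a diagonal is $c_2(Y)$.  Thus each coefficient of $\log \cH_u(Y)$ is a universal polynomial in finitely many of the numbers $I_{ij}(Y) = \int_Y c_1^i c_2^j$.

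  These polynomials are additive under disjoint union.  For the plane with weights $t_1,t_2$, we have $I_{ij} = (t_1+t_2)^i (t_1t_2)^{j-1}$.  These functions are linearly independent, so any finite collection of the $I_{ij}$ takes a Zariski dense set of values on unions of planes.  The polynomials are therefore linear:
  \begin{equation} \label{eq:linear}
    \log \cH_u(Y) = \sum_{i,j \ge 0} C_{ij}^u \, I_{ij}(Y).
  \end{equation}
  Take $t_1 = -t_2 = \sqrt{-1}\, \epsilon$.  The tangent weights at the fixed point $\lambda$ of $(\C^2)^{[n]}$ are then $\pm \sqrt{-1}\, \epsilon h(\square)$ (see \cite[Prop.~5.8]{Nak99}), so that $\cH_0(\C^2) = Z$.  This gives the first assertion, with $F = C^0_{00}$ and $G = C^0_{01}$.  The only nonzero $I_{ij}(S)$ is $I_{01}(S) = 24$, which gives the formula for $S^{[n]}$.

  Finally, \cite[Th.~1]{NW02} states that, for a projective surface $Y$ with $c_1(Y)^2 \ne 0$,
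  \[
    \sum_{n \ge 1} \Phi(K_{n-1}) q^n
    = \frac{1}{c_1(Y)^2} D^2 \log \frac{\cH_1(Y) \cH_{-1}(Y)}{\cH_0(Y)^2}.
  \]
  The tangent weights of $(\C^2)^{[n]}$ add up to $n(t_1+t_2)$, so $\cH_u(\C^2)$ is obtained from $\cH_0(\C^2)$ by the substitution $q \mapsto q e^{u(t_1+t_2)}$.  Hence $C^u_{01} = C^0_{01}$ and $C^u_{20} = C^0_{20} + u D C^0_{10} + \frac12 u^2 D^2 F$.  By \eqref{eq:linear}, the right-hand side above is $D^4 F$.
\end{proof}

Define polynomials $r_n, h_n \in \Q[\kappa]$ by
\[
  R = DF = \sum_{n \ge 1} r_n q^n, \qquad H = e^{24G} = \sum_{n \ge 0} h_n q^n.
\]
Then Proposition~\ref{prop:hooks} reads
\begin{equation} \label{eq:rh}
  \Phi(K_m) = (m+1)^3 r_{m+1}, \qquad \Phi(S^{[m]}) = h_m.
\end{equation}
At $\kappa^0$, the Nekrasov--Okounkov formula \cite[(6.12)]{NO06} gives
\[
  Z = \sum_\lambda q^{|\lambda|} \prod_{\square \in \lambda} \Big( 1 + \frac{\epsilon^{-2}}{h(\square)^2} \Big)
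  = \prod_{n \ge 1} (1-q^n)^{-1-\epsilon^{-2}}.
\]
In particular,
\begin{equation} \label{eq:initial}
  r_n(\kappa^0) = \sum_{d \mid n} d > 0
  \quad \text{and} \quad
  h_n(\kappa^0) = [q^n] \prod_{j \ge 1} (1-q^j)^{-24} > 0.
\end{equation}

\section{Twisted invariants of the projective line} \label{sec:twisted}

\subsection{The twisted theory}

Let $\omega \in H^2(\PP^1)$ be the class of a point, and let $E = \mathcal{O}(1) - \mathcal{O} \in K(\PP^1)$, so that $\ch E = \omega$.  On the space of stable maps $\overline{M}_{g,n}(\PP^1,d)$, with universal curve $\pi$ and universal map $f$, put $E_{g,n,d} = R\pi_* f^* E$ and
\[
  \Omega = \exp \Big( \sum_{k \ge 1} \frac{(2k)!^2}{B_{2k}} \kappa_k \ch_{2k}(E_{g,n,d}) \Big),
\]
where the $B_{2k}$ are the Bernoulli numbers.  The twisted invariants, in the sense of \cite{CG07}, are
\[
  \langle \tau_{a_1}(\gamma_1), \dotsc, \tau_{a_n}(\gamma_n) \rangle_g
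  = \sum_{d \ge 0} q^d \int_{[\overline{M}_{g,n}(\PP^1,d)]^{\mathrm{vir}}} \Omega \prod_{i=1}^n \psi_i^{a_i} \ev_i^* \gamma_i,
\]
with unstable terms omitted.  We abbreviate $\tau_a(\omega)$ to $\tau_a$, and $\tau_0(\gamma)$ to $\gamma$.

The class $\Omega$ is compatible with forgetting markings.  On a boundary divisor, $E_{g,n,d}$ differs from the corresponding class of the normalized curve by the fiber of $E$ at the node.  Since $\ch_{2k} E = 0$, the class $\Omega$ is also compatible with gluing.  The twisted invariants therefore satisfy the string equation, the divisor equation, and the topological recursion relations in their usual form (see \cite{CG07,Get98}), with the ordinary Poincar\'e pairing.

\begin{prop} \label{prop:GW}
  We have $F = \langle \ \rangle_0$ and $G = \langle \ \rangle_1$.
\end{prop}

\begin{proof}
  Let $\cD = \exp \sum_g \epsilon^{2g-2} \langle \exp \sum_a t_a \tau_a \rangle_g$.  For our choice of $E$, the Grothendieck--Riemann--Roch formula of \cite{CG07} expresses $\frac{(2k)!}{B_{2k}} \ch_{2k}(E_{g,n,d})$, capped with the virtual class, as
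  \[
    \pi_* \big( \psi_{n+1}^{2k} \ev_{n+1}^* \omega \big)
    - \sum_{i=1}^n \psi_i^{2k-1} \ev_i^* \omega
    + \frac12 \iota_* \Big( \ev^* \omega \sum_{a+b=2k-2} (-1)^a \psi_+^a \psi_-^b \Big).
  \]
  Here $\iota$ is the gluing map from the space of curves with a chosen node and ordered branches, and $\ev$ is evaluation at that node.  The middle term does not contribute to $\cD$, because $\omega^2 = 0$.  Hence
  \begin{equation} \label{eq:QRR}
    \partial_k \cD = (2k)! \Big( \frac{\partial}{\partial t_{2k}}
    + \frac{\epsilon^2}{2} \sum_{a+b=2k-2} (-1)^a \frac{\partial^2}{\partial t_a \partial t_b} \Big) \cD.
  \end{equation}
  (The terms with unstable $(g,n,d)$ vanish on both sides.)

  Define $P_a(\lambda)$ by the Laurent expansion
  \[
    \mathbf{e}(s) = \sum_{i \ge 1} e^{s(\lambda_i - i + 1/2)} = s^{-1} + \sum_{a \ge 0} P_a(\lambda) s^{a+1}.
  \]
  The Gromov--Witten/Hurwitz correspondence \cite{OP06} states that
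  \[
    \cD|_{\kappa=0} = \sum_\lambda \exp \Big( \sum_a t_a \epsilon^a P_a(\lambda) \Big)
    \prod_{\square \in \lambda} \frac{q}{\epsilon^2 h(\square)^2}.
  \]
  The summand indexed by $\lambda$ is an eigenfunction of the operator in \eqref{eq:QRR}, with eigenvalue $-\frac12 (2k)!\, \epsilon^{2k} [s^{2k}]\, \mathbf{e}(s) \mathbf{e}(-s)$.

  To compute this eigenvalue, choose $N$ at least the length of $\lambda$, and put $l_i = \lambda_i + N - i$ for $1 \le i \le N$.  With $x = e^s$, we have $\mathbf{e}(s) = x^{1/2-N} \big( \sum_i x^{l_i} + (x-1)^{-1} \big)$.  By \cite[\S I.1, Ex.~1]{Mac95},
  \[
    \sum_{\square} x^{h(\square)} + \sum_{i<j} x^{l_i - l_j} = \sum_i \frac{x^{l_i+1} - x}{x-1}.
  \]
  Adding this identity to its image under $x \mapsto x^{-1}$ gives
  \[
    -\mathbf{e}(s) \mathbf{e}(-s) = \frac{x}{(x-1)^2} + \sum_\square \big( x^{h(\square)} + x^{-h(\square)} \big).
  \]
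  So the eigenvalue is $\epsilon^{2k} \big( b_k + \sum_\square h(\square)^{2k} \big)$, where $b_k$ does not depend on $\lambda$.  It follows that $\log \cD|_{t=0} = \log Z + O(\epsilon^2)$.
\end{proof}

\subsection{Differential equations}

Given positive integers $n_1,\dotsc,n_k$, write $N_i = n_1 + \dotsb + n_i$, with $N_0 = 0$.  Let $\beta(n_1,\dotsc,n_k)$ be the average of $\prod_{i=1}^k (n_i/N_i)^2$ over the $k!$ orderings of the sequence.  The value of $\beta$ on the empty sequence is $1$.  For $k \ge 1$ and $n = n_0 + \dotsb + n_k$, define
\begin{align*}
  A^r(n_0,\dotsc,n_k) &= \frac{(2k)!}{2} \sum_{i=0}^{k+1} \beta(n_0,\dotsc,n_{i-1}) \beta(n_i,\dotsc,n_k), \\
  A^h(n_0,\dotsc,n_k) &= \frac{(2k)!}{n} \sum_{i=0}^{k} \beta(n_1,\dotsc,n_i) \beta(n_{i+1},\dotsc,n_k)
  \Big( n - 1 + \frac{6(N_k - 2N_i)^2}{N_k} \Big).
\end{align*}
We require $n_0 \ge 1$ in $A^r$, and allow $n_0 \ge 0$ in $A^h$.  From now on, the letter $x$ stands for either $r$ or $h$.

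\begin{prop} \label{prop:flows}
  For $k \ge 1$, we have
  \begin{equation} \label{eq:flows}
    \partial_k x_n = n \sum_{n_0 + \dotsb + n_k = n} A^x(n_0,\dotsc,n_k)\, x_{n_0} r_{n_1} \dotsm r_{n_k}.
  \end{equation}
\end{prop}

\begin{proof}
  Put $u_a = \langle \tau_a \rangle_0$ for $a \ge 0$, and set $u_{-1} = 0$, $u_{-2} = 1$.  Since $\Omega$ has even degree, $u_a = 0$ for odd $a$.  The string and divisor equations give $u_0 = R$ and, for $a \ge 0$,
  \begin{gather*}
    \langle \tau_a, 1 \rangle_0 = u_{a-1}, \qquad \langle \tau_a, \omega \rangle_0 = D u_a, \\
    \langle \tau_a, 1, \omega \rangle_0 = D u_{a-1}, \qquad \langle \tau_a, \omega, \omega \rangle_0 = D^2 u_a.
  \end{gather*}
  We also have $\langle 1 \rangle_1 = 0$ and $\langle \omega \rangle_1 = DG - \frac{1}{24}$, the constant being the degree zero term.  For $a \ge 1$, the topological recursion relations in genus zero and one read
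  \begin{align*}
    \langle \tau_a, \tau_b, \omega \rangle_0
    &= \langle \tau_{a-1}, 1 \rangle_0 \langle \omega, \tau_b, \omega \rangle_0
    + \langle \tau_{a-1}, \omega \rangle_0 \langle 1, \tau_b, \omega \rangle_0, \\
    \langle \tau_a \rangle_1
    &= \langle \tau_{a-1}, 1 \rangle_0 \langle \omega \rangle_1
    + \langle \tau_{a-1}, \omega \rangle_0 \langle 1 \rangle_1
    + \tfrac{1}{12} \langle \tau_{a-1}, 1, \omega \rangle_0.
  \end{align*}
  Therefore
  \begin{align}
    D \langle \tau_a, \tau_b \rangle_0 &= u_{a-2} D^2 u_b + D u_{a-1}\, D u_{b-1}, \label{eq:TRR0} \\
    \langle \tau_a \rangle_1 &= u_{a-2} \big( DG - \tfrac{1}{24} \big) + \tfrac{1}{12} D u_{a-2}, \label{eq:TRR1}
  \end{align}
  and both formulas remain true for $a=0$.

  Let $\varphi_i = u_{2i-2}$, so that $\varphi_0 = 1$.  The case $b=0$ of \eqref{eq:TRR0} gives $D^2 \varphi_i = \varphi_{i-1} D^2 R$ for $i \ge 1$.  These $\varphi_i$ have no constant term, and so
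  \begin{equation} \label{eq:phi}
    \varphi_i = \sum_{n_1,\dotsc,n_i \ge 1} \beta(n_1,\dotsc,n_i)\, r_{n_1} \dotsm r_{n_i}\, q^{N_i}.
  \end{equation}
  Define $\theta_k = \sum_{i+j=k} \varphi_i \varphi_j$, and let $\xi_k$ be the series without constant term such that
  \[
    D \xi_k = \sum_{i+j=k} \big( \varphi_i D^2 \varphi_j - 2 D\varphi_i\, D\varphi_j + \varphi_j D^2 \varphi_i \big).
  \]
  Separating even and odd $a$ in \eqref{eq:TRR0}, we find that $\sum_{a+b=2k-2} (-1)^a \langle \tau_a, \tau_b \rangle_0 = \frac12 \xi_k$.

  Now divide \eqref{eq:QRR} by $\cD$, set $t=0$, and take the coefficients of $\epsilon^{-2}$ and $\epsilon^0$.  By Proposition~\ref{prop:GW} and \eqref{eq:TRR1}, we obtain $\partial_k F = \frac12 (2k)!\, \theta_{k+1}$ and
  \[
    \frac{\partial_k G}{(2k)!}
    = \sum_{i+j=k} \varphi_i \langle \tau_{2j} \rangle_1 + \frac{\xi_k}{4}
    = \theta_k DG + \frac{(D-1) \theta_k}{24} + \frac{\xi_k}{4}.
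  \]
  Equivalently,
  \[
    \partial_k R = \tfrac12 (2k)!\, D\theta_{k+1}, \qquad
    \partial_k H = (2k)! \big( \theta_k DH + H (D-1)\theta_k + 6 H \xi_k \big).
  \]
  Substituting \eqref{eq:phi} yields \eqref{eq:flows}.
\end{proof}

\begin{eg}
  Starting from $R = q$ and $H = 1$ at $\kappa = 0$, we find
  \[
    r_2 = 3\kappa_1, \quad r_3 = 14\kappa_1^2 + 20\kappa_2, \quad
    h_1 = 24\kappa_1, \quad h_2 = 414\kappa_1^2 + 180\kappa_2.
  \]
  Since $c_2 = p_1$ and $c_4 = \frac12(p_1^2 - p_2)$, we recover the known values $(c_2^2,c_4) = (756,108)$ on $K_2$ and $(828,324)$ on $S^{[2]}$.
\end{eg}

\begin{rem}
  Evaluating \eqref{eq:flows} at $\kappa=0$ with $k=m$ shows that $(-1)^m \int \ch_{2m}$ equals $(2m+2)!/m!^4$ on $K_m$, and $(2m+2)!/((2m-1)\, m!^4)$ on $S^{[m]}$.  This agrees with the formulas of \cite{OSV22}.
\end{rem}

\subsection{Bounds on the coefficients}

For $k=1$ and $n = i+j$, the coefficients are
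\begin{equation} \label{eq:order-one}
  \frac32 \le A^r(i,j) = 1 + \frac{i^2+j^2}{n^2} \le 2,
  \qquad
  A^h(i,j) = \frac{4(n-1+6j)}{n} \ge 4.
\end{equation}
Recall the numbers $L$ and $M$ from \eqref{eq:M}.

\begin{lem} \label{lem:bound}
  If $k \ge 2$ and $n_0 + \dotsb + n_k \le m+1$, then $0 \le A^x(n_0,\dotsc,n_k) \le M^{k-1}$.
\end{lem}

\begin{proof}
  Put $L' = \min(k+1,L)$.  Consider any $j \le k+1$ positive integers $n_1,\dotsc,n_j$ with sum at most $m+1$.  We have $n_i/N_i \le 1$ for all $i$, and $n_i/N_i \le \log(N_i/N_{i-1})$ for $i \ge 2$.  Hence $\sum_i n_i/N_i \le L'$, and the inequality of arithmetic and geometric means gives $\prod_i n_i/N_i \le (L')^j/j!$.  On the other hand, the sum of $\prod_i n_i/N_i$ over all orderings is $1$, by induction on $j$.  Thus $\beta(n_1,\dotsc,n_j) \le (L')^j/j!^2$.

  Using $\sum_i \binom{j}{i}^2 = \binom{2j}{j}$, we obtain
  \[
    A^r \le \frac{1}{2(k+1)^2} \binom{2k}{k} \binom{2k+2}{k+1} (L')^{k+1},
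    \qquad
    A^h \le 7 \binom{2k}{k}^2 (L')^k.
  \]
  Both bounds are at most $16^k (k+1)^2 L^{k-1}$, and $16^k (k+1)^2 \le 2304^{k-1}$ for $k \ge 2$.
\end{proof}

Let $\cP$ be the polynomial ring in independent symbols $r_n, h_n$, $n \ge 1$, with the convention $h_0=1$.  Formula \eqref{eq:flows} defines derivations $\partial_k$ of $\cP$, and the natural map $\cP \to \Q[\kappa]$ intertwines them with the partial derivatives.  For $f,g \in \cP$, we write $f \preceq g$ if $g-f$ has nonnegative coefficients.  Every $\partial_k$ preserves this order.  By \eqref{eq:initial}, $f \preceq g$ implies $f(\kappa^0) \le g(\kappa^0)$.

\begin{lem} \label{lem:c4}
  If $f \in \cP$ and $f \succeq 0$, then $\partial_2 f \preceq \frac89 \partial_1^2 f$.
\end{lem}

\begin{proof}
  The operator $T = \frac89 \partial_1^2 - \partial_2$ satisfies $T(fg) = (Tf) g + f (Tg) + \frac{16}{9} \partial_1 f\, \partial_1 g$.  So we may assume that $f = x_n$.  We have $\partial_1^2 x_n = n \sum_{l+i+j=n} (J_1 + J_2)\, x_l r_i r_j$, where
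  \[
    J_1 = (l+i) A^x(l+i,j) A^x(l,i), \qquad J_2 = (i+j) A^x(l,i+j) A^r(i,j).
  \]

  Suppose that $x=r$.  By \eqref{eq:order-one}, the average of $J_1+J_2$ over the orderings of $l,i,j$ is at least $3n$.  Let $b$ be the largest value of $\beta$ on a pair taken from $l,i,j$.  Then $\beta(l,i,j) \le b/3$, and so $A^r(l,i,j) \le 32b$.  We have $b = \frac14$ for $n=3$, $b \le \frac{5}{16}$ for $n = 4,5$, and $b \le \frac12$ for all $n$.  In each case $32b \le \frac89 \cdot 3n$.

  Suppose that $x=h$, and put $p = i+j \ge 2$.  By definition,
  \[
    A^h(l,i,j) \le 6 A^h(l,p) A^r(i,j) \le \frac{48}{n} (n-1+6p).
  \]
  The first inequality gives $J_2 \ge \frac13 A^h(l,i,j)$.  Also $J_1 \ge \frac{96 i}{n} (n-1+6j)$, so the average of $J_1$ over the two orderings of $i,j$ is at least
  \[
    \frac{48}{n} \big( (n-1)p + 12ij \big) \ge \frac{48}{n} (n-1+6p) \ge A^h(l,i,j).
  \]
  Hence $\partial_2 h_n \preceq \frac34 \partial_1^2 h_n$.
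\end{proof}

\begin{lem} \label{lem:dominate}
  If $k \ge 2$ and $1 \le n \le m+1$, then $\partial_k x_n \preceq (M/n)^{k-1} \partial_1^k x_n$.
\end{lem}

\begin{proof}
  Let $\delta$ be the derivation of $\cP$ given on generating series by $\delta R = D(R^2)$ and $\delta H = 2D(HR)$.  By \eqref{eq:order-one}, we have $0 \preceq \delta f \preceq \partial_1 f$ for all $f \succeq 0$.  Induction on $k$ gives
  \[
    \delta^k R = \frac{2^k}{k+1} D^k (R^{k+1}), \qquad \delta^k H = 2^k D^k (H R^k).
  \]
  Therefore $\partial_1^k x_n \succeq n^k \sum x_{n_0} r_{n_1} \dotsm r_{n_k}$, where the sum is as in \eqref{eq:flows}.  Now apply Lemma~\ref{lem:bound}.
\end{proof}

\section{An expansion over binary trees} \label{sec:trees}

For a positive integer $w$, let $[w] = \{1,\dotsc,w\}$.  A real function $\gamma$ on the nonempty intervals of $[w]$ is \emph{$M$-bounded} if $\gamma(I) = 1$ for $|I|=1$, and $|\gamma(I)| \le M^{|I|-1}$ for all $I$.  We associate to it the polynomial
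\[
  P_\gamma(z) = \sum_{\mathcal{I}} \prod_{I \in \mathcal{I}} \gamma(I)\, z_{|I|},
\]
where $\mathcal{I}$ runs over the partitions of $[w]$ into intervals.

Make the substitution $\kappa_k = \kappa_k^0 + z_k/k$, where $z_k$ has weight $k$.  Let $x_{n,w}$ denote the component of $x_n$ of weight $w$ in the variables $z$.

\begin{prop} \label{prop:trees}
  Suppose $1 \le w < n \le m+1$.  Then $x_{n,w}$ is a nonempty sum of positive multiples of polynomials $P_\gamma(z)$, with each $\gamma$ an $M$-bounded function on the intervals of $[w]$.
\end{prop}

\begin{proof}
  We have $x_{n,0} = x_n(\kappa^0)$.  For any $w \ge 1$, Euler's identity and \eqref{eq:flows} give
  \[
    x_{n,w} = \frac{n}{w} \sum_{k \ge 1} z_k
    \sum_{\substack{n_0 + \dotsb + n_k = n \\ w_0 + \dotsb + w_k = w-k}}
    A^x(n_0,\dotsc,n_k)\, x_{n_0,w_0} r_{n_1,w_1} \dotsm r_{n_k,w_k}.
  \]
  Iterating this recursion produces a sum over plane rooted trees, which we now describe.

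  Every internal vertex $v$ has $k_v+1$ children, for some $k_v \ge 1$.  Every vertex has a type, which is $r$ or $h$.  The root has type $x$, a first child has the type of its parent, and all other vertices have type $r$.  Every leaf has an integer size, which is at least $1$ in type $r$ and at least $0$ in type $h$.  The size $n_v$ of an internal vertex is the sum of the sizes of its children, and the root has size $n$.  Let $w_v$ be the sum of the $k_u$ over the internal vertices $u$ of the subtree rooted at $v$.  At the root we require $w_v = w$.

  A leaf $v$ of type $x'$ has weight $x'_{n_v}(\kappa^0)$.  An internal vertex $v$ of type $x'$, whose children have sizes $n_0,\dotsc,n_k$, has weight $\frac{n_v}{w_v} A^{x'}(n_0,\dotsc,n_k)$.  If $\wt(T)$ is the product of the weights of all vertices of $T$, then
  \begin{equation} \label{eq:tree-sum}
    x_{n,w} = \sum_T \wt(T) \prod_{v \text{ internal}} z_{k_v}.
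  \end{equation}
  The subtree rooted at $v$ has $w_v+1$ leaves, of which at most one has size zero.  Hence $n_v \ge w_v$.  By \eqref{eq:order-one}, a vertex with two children therefore has weight at least $n_v/w_v \ge 1$.  Together with \eqref{eq:initial}, this shows that binary trees have positive weight.  Since $w<n$, at least one binary tree occurs in \eqref{eq:tree-sum}.

  Call a sequence $v_1,\dotsc,v_k$ of internal vertices a \emph{chain} if each $v_{i+1}$ is the first child of $v_i$.  Given any tree $T$, replace each internal vertex $v$ by a chain of $k_v$ vertices with two children each, keeping the old children in their left-to-right order.  This is a bijection from the trees $T$ in \eqref{eq:tree-sum} to the pairs consisting of a binary tree $T'$ in \eqref{eq:tree-sum} and a partition of its $w$ internal vertices into chains.  The top vertex of the chain replacing $v$ has the same type as $v$, and the same numbers $n_v$ and $w_v$.

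  For a chain $I$ of $T'$, let $\gamma(I)$ be the weight of the vertex obtained by contracting $I$, divided by the product of the weights of the vertices in $I$.  This depends only on $T'$ and $I$, and we have $\wt(T) = \wt(T') \prod_I \gamma(I)$.  The factor $n_v/w_v$ of the top vertex cancels in this quotient, and the rest of the denominator is at least $1$.  So Lemma~\ref{lem:bound} gives $0 \le \gamma(I) \le M^{|I|-1}$.

  Finally, number the internal vertices of $T'$ in preorder.  Then every chain is an interval of $[w]$.  Extend $\gamma$ by zero to the other intervals.  The trees lying over $T'$ contribute $\wt(T') P_\gamma(z)$ to \eqref{eq:tree-sum}.
\end{proof}

\section{Positivity of Chern numbers} \label{sec:positivity}

\subsection{The main theorem}

\begin{theo} \label{theo:main}
  Let $X$ be deformation equivalent to $S^{[m]}$ or to $K_m$, let $\mu$ be a partition of $m \ge 1$, and let $M = 2304(1+\log(m+1))$.  Then $c_{2\mu}[X] > 0$ in each of the following cases:
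  \begin{enumerate}
    \item[(a)] $\mu_2 \le 2$;
    \item[(b)] $\sum_{i \ge 2} \mu_i(\mu_i-1) \le m/M$;
    \item[(c)] $\mu_2 \le (m-\mu_1)/(3 \cdot 10^6 M)$.
  \end{enumerate}
\end{theo}

\begin{proof}
  By \eqref{eq:rh}, $\Phi(X)$ is a positive multiple of $x_n$, where $(x,n)$ is $(h,m)$ or $(r,m+1)$.  Put $w = m - \mu_1 < n$ and $\nu = (\mu_2,\mu_3,\dotsc)$.  For a symmetric function $f$ of degree $w$, write
  \[
    \Lambda(f) = \int_X c_{2\mu_1} f(y),
  \]
  so that $c_{2\mu}[X] = \Lambda(e_\nu)$.  The element $\partial_1^w x_n$ of $\cP$ has nonnegative coefficients and contains the monomial $x_{n-w} r_1^w$.  Thus $\Lambda(p_1^w) > 0$, by \eqref{eq:derivatives} and \eqref{eq:initial}.  In particular, we may assume that $w \ge 1$.

  (a) Under \eqref{eq:derivatives}, $e_1$ corresponds to $\partial_1$ and $e_2$ corresponds to $\frac12 (\partial_1^2 - \partial_2)$.  By Lemma~\ref{lem:c4}, we have $\frac12 (\partial_1^2 - \partial_2) f \succeq \frac{1}{18} \partial_1^2 f \succeq 0$ whenever $f \succeq 0$.  If $\nu$ has $j$ parts equal to $2$, it follows that $\Lambda(e_\nu) \ge 18^{-j} \Lambda(p_1^w) > 0$.

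  (b) Apply a product of the derivations $\partial_j$ to the inequality of Lemma~\ref{lem:dominate}, and evaluate at $\kappa^0$.  This gives $0 \le \Lambda(p_k f) \le (M/m)^{k-1} \Lambda(p_1^k f)$ for every product $f$ of power sums of degree $w-k$.  Repeating this for each part of a partition $\lambda$ of $w$, we get
  \[
    0 \le \Lambda(p_\lambda) \le (M/m)^{w - \ell(\lambda)} \Lambda(p_1^w).
  \]
  Now $e_\nu \prod_i \nu_i!$ is the sum, over the elements $\sigma$ of the Young subgroup $\prod_i S_{\nu_i}$, of the sign of $\sigma$ times the power sum indexed by its cycle type.  The identity contributes $\Lambda(p_1^w)$.  In absolute value, the other elements together contribute at most $\Lambda(p_1^w)$ times
  \[
    \prod_i \prod_{j=1}^{\nu_i-1} \Big( 1 + \frac{jM}{m} \Big) - 1 \le e^{1/2} - 1 < 1.
  \]

  (c) Let $a = (a_1,a_2,\dotsc)$ be new variables, and set $z_k = (-1)^{k-1} p_k(a)$ in the substitution of Section~\ref{sec:trees}.  Then $\Phi(X)$ becomes
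  \[
    \int_X (1 + c_2 + c_4 + \dotsb) \prod_{i \ge 1} (1 + a_i c_2 + a_i^2 c_4 + \dotsb).
  \]
  So $c_{2\mu}[X]$ is a positive multiple of the coefficient of $a^\nu$ in $x_{n,w}$.  By Proposition~\ref{prop:trees}, it is enough to prove that this coefficient is positive in each $P_\gamma(z)$.  The function $I \mapsto (-1)^{|I|-1} \gamma(I)$ is again $M$-bounded, and so this follows from Proposition~\ref{prop:local}.
\end{proof}

\subsection{Consequences}

Let $X$ be as in Theorem~\ref{theo:main}.

\begin{cor} \label{cor:almost-all}
  There is an absolute constant $c>0$ such that, for all large $m$, the proportion of partitions $\mu$ of $m$ with $c_{2\mu}[X] \le 0$ is at most $\exp(-c\sqrt{m}/\log m)$.
\end{cor}

\begin{proof}
  Put $B = 3 \cdot 10^6 M + 1$.  If condition~(c) fails, then $\mu_1 > m/B$.  The number of such partitions is at most $m\, p(\lfloor m - m/B \rfloor)$, where $p$ is the partition function.  The claim follows from the Hardy--Ramanujan estimate $\log p(m) = \pi\sqrt{2m/3} + O(\log m)$, since $B = O(\log m)$.
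\end{proof}

Conditions (b) and (c) can also be combined into a criterion that involves only the second largest part.

\begin{cor}
  If $\mu_2 \le \sqrt{m}/(2000 M)$, then $c_{2\mu}[X] > 0$.
\end{cor}

\begin{proof}
  If condition~(c) fails, then
  \[
    \sum_{i \ge 2} \mu_i(\mu_i-1) \le \mu_2 (m-\mu_1) \le 3 \cdot 10^6 M \mu_2^2 \le m/M,
  \]
  and so condition~(b) holds.
\end{proof}

\section{Further directions} \label{sec:further}

\subsection*{Two large parts}
The main case left open is that in which $\mu_1$ and $\mu_2$ are both proportional to $m$.  Adjacent vertices then have the same color with probability bounded away from zero, and Proposition~\ref{prop:local} does not apply.

\subsection*{An addition law}
By \eqref{eq:flows}, $r_{k+1}$ is a nonzero multiple of $\kappa_k$ plus a polynomial in $\kappa_1,\dotsc,\kappa_{k-1}$.  Hence $r_n(\kappa + \kappa')$ is a polynomial in the $r_i(\kappa)$ and the $r_j(\kappa')$.  For instance,
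\[
  r_3(\kappa+\kappa') = r_3(\kappa) + \tfrac{28}{9}\, r_2(\kappa) r_2(\kappa') + r_3(\kappa').
\]
We do not know whether these polynomials always have nonnegative coefficients.  If they do, then \eqref{eq:initial} implies that all Chern numbers of $K_m$ are nonnegative.

\subsection*{Other surfaces}
By \eqref{eq:linear}, the Chern numbers of $Y^{[m]}$ for a general projective surface $Y$ involve one further series, namely the coefficient of $c_1(Y)^2$.  This series is not visible at $t_1+t_2=0$.  It would be useful to have differential equations for it as well.

\appendix
\section{Signed sums over interval partitions} \label{appendix}

Here we prove the estimate used in Theorem~\ref{theo:main}(c).  The induction is modeled on the proofs of the Lov\'asz local lemma for random permutations \cite{ES91} and of the nonvanishing of polymer partition functions \cite{SS05}.  Because the weights may be negative, we must also carry along a bound on conditional expectations.  The terminology is that of Section~\ref{sec:trees}, except that $M \ge 1$ is now an arbitrary real number.

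\begin{prop} \label{prop:local}
  Let $\gamma$ be an $M$-bounded function on the intervals of $[w]$, and let $\nu$ be a partition of $w$ with $3 \cdot 10^6 M \nu_1 \le w$.  Then the coefficient of $a^\nu$ in $P_\gamma(p_1(a),p_2(a),\dotsc)$ is at least $2^{-w} w!/\prod_i \nu_i!$.
\end{prop}

\begin{proof}
  Take $w$ distinct tokens, of which $\nu_i$ have color $i$, and let $\sigma$ be a uniformly random bijection from the set of sites $[w]$ to the set of tokens.  Let $\chi_I$ be the indicator of the event that all tokens in $\sigma(I)$ have the same color.  For $U \subseteq [w]$, put
  \[
    W_U = \sum_{\mathcal{I}} \prod_{I \in \mathcal{I}} \gamma(I) \chi_I,
  \]
  where $\mathcal{I}$ runs over the partitions of $U$ into intervals of $[w]$.  The coefficient in the statement is $\E[W_{[w]}]\, w!/\prod_i \nu_i!$.  For $u \in U$, we have
  \begin{equation} \label{eq:delete}
    W_U = W_{U \setminus u} + \Delta_u,
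    \qquad
    \Delta_u = \sum_{u \in I \subseteq U,\ |I| \ge 2} \gamma(I) \chi_I W_{U \setminus I}.
  \end{equation}

  By a \emph{condition} on a set of sites, we mean a nonempty event that prescribes the values of $\sigma$ at those sites.  Let $K = 120$.  We prove by induction on $|U|$ that
  \begin{align}
    \E[W_U] &\ge \tfrac12 \E[W_{U \setminus u}] && \text{for all } u \in U, \label{eq:lower} \\
    |\E[W_U \mid \rho]| &\le K^d\, \E[W_U] && \text{for all conditions $\rho$ on $d$ sites outside $U$.} \label{eq:upper}
  \end{align}
  Both are clear for $W_\varnothing = 1$, and \eqref{eq:lower} implies the proposition.  Assume that they hold for all proper subsets of $U$.

  We first bound the error term.  Let $u \in U$, and let $\rho$ be a condition on $d < w/2$ sites outside $U$, and possibly on $u$ as well.  We claim that
  \begin{equation} \label{eq:error}
    |\E[\Delta_u \mid \rho]| \le \tfrac18 K^d\, \E[W_{U \setminus u}].
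  \end{equation}
  Consider an interval $I$ of size $k$ in \eqref{eq:delete}.  Once $\rho$ is imposed and $\sigma(u)$ is known, there remain $w-d-1 \ge w/4$ unused tokens.  So the probability that $\chi_I = 1$, given $\rho$, is at most $(4\nu_1/w)^{k-1}$.  Prescribing $\sigma$ on all of $I$ as well gives a condition on $d+k$ sites outside $U \setminus I$.  By the induction hypothesis,
  \[
    |\E[\chi_I W_{U \setminus I} \mid \rho]|
    \le (4\nu_1/w)^{k-1} K^{d+k}\, 2^{k-1}\, \E[W_{U \setminus u}].
  \]
  At most $k$ intervals of size $k$ contain $u$.  With $\eta = 8KM\nu_1/w \le 3.2 \cdot 10^{-4}$, we have $K \sum_{k \ge 2} k \eta^{k-1} \le 3K\eta \le \frac18$.  This proves \eqref{eq:error}.

  Taking the trivial condition in \eqref{eq:error} gives \eqref{eq:lower} for $U$.  In particular, $\E[W_U] \ge 2^{-w}$, and the right-hand side of \eqref{eq:error} is at most $\frac14 K^d\, \E[W_U]$.

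  We next prove \eqref{eq:upper} for $d < w/2$, by induction on $d$.  The case $d=0$ is trivial.  For $d \ge 1$, write $\rho = \rho_0 \cap \{\sigma(v) = t\}$, where $\rho_0$ is a condition on $d-1$ sites.  For each site $u$ not involved in $\rho_0$, let $\rho_u = \rho_0 \cap \{\sigma(u) = t\}$.  Then $\E[W_U \mid \rho_0]$ is the average of the numbers $\E[W_U \mid \rho_u]$.  Since $W_{U \setminus u}$ depends on neither $\sigma(u)$ nor $\sigma(v)$, exchanging these two sites shows that
  \[
    \E[W_{U \setminus u} \mid \rho_u] = \E[W_{U \setminus u} \mid \rho].
  \]
  If $u \notin U$, this says that $\E[W_U \mid \rho_u] = \E[W_U \mid \rho]$.  If $u \in U$, then \eqref{eq:delete} and \eqref{eq:error} show that these two numbers differ by at most $\frac12 K^d\, \E[W_U]$.  Averaging over $u$, we obtain
  \[
    |\E[W_U \mid \rho]| \le \big( K^{d-1} + \tfrac12 K^d \big) \E[W_U] \le K^d\, \E[W_U].
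  \]

  Finally, suppose that $d \ge w/2$.  A partition of $U$ into intervals is determined by the set of sites that are not the first in their interval.  If there are $j$ such sites, then the product of the $\gamma(I)$ is at most $M^j$ in absolute value.  Reveal $\sigma$ on $U$ from left to right.  At each of these $j$ sites, the probability of repeating the previous color is at most $\nu_1$ divided by the number of unused tokens.  These denominators are distinct positive integers, so the probability that every $\chi_I$ equals $1$ is at most $\nu_1^j/j!$.  Hence
  \[
    |\E[W_U \mid \rho]|
    \le \sum_j \binom{w}{j} \frac{(M\nu_1)^j}{j!}
    \le (2e)^w
    \le (4e)^w\, \E[W_U]
    \le K^d\, \E[W_U],
  \]
  because $(4e)^2 < K$.  This establishes \eqref{eq:upper} in all cases.
\end{proof}

\end{document}
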